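# Complex analytic dynamics in alternately excited oscillators beyond the slow-amplitude approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaeva, Kuznetsov and Osbaldestin proposed a pair of alternately excited oscillators as a realization of the map $z\mapsto z^2+c$, on the basis of formal averaging and computation. We prove that the Poincaré map of the unaveraged equations is exponentially close to this map, together with its derivatives. The amplitudes need not be slow. It suffices that the oscillators remain underdamped and that the mean damping lies below a threshold, which we determine and show to be sharp. We obtain an explicit formula for the rotation of the Mandelbrot-like set, and show that its leaves are reproduced up to a period proportional to the modulation period. We also compute a cubic non-analytic term of the map and prove that, for weak damping, it changes the fine structure of the set however slow the modulation is.

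## 1. Introduction

The simplest nontrivial complex analytic dynamics is generated by

$$z_{n+1}=z_n^2+c. \tag{1}$$

The initial points with bounded orbits form the filled Julia set. The values of $c$ for which the orbit of $0$ is bounded form the Mandelbrot set $\mathcal M$. The parameters with an attracting cycle fill the hyperbolic components, or "leaves", of $\mathcal M$, and these accumulate at every point of its boundary [1, 2].

Physical realizations of these objects were discussed by Beck [3] and constructed from specially coupled maps, circuits and flows in [4, 5]. Isaeva, Kuznetsov and Osbaldestin [6] took $z$ to be the complex amplitude of an oscillation, using Kuznetsov's principle of alternating excitation [7]. They reached (1) by averaging, treating the coupling as one-directional on each half-period, and applying the Laplace method. The errors of these steps were not estimated. Their computations showed two effects absent from the averaged equations: the Mandelbrot-like set rotates, and its small details are destroyed. Destruction of this kind had been studied for planar maps by Peckham [8]. We know of no proof of the reduction to (1), and of no analytic description of either effect in this system.

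Here we treat the equations of [6] without averaging. The tools are classical, namely complex WKB solutions and the saddle-point method [9]. The argument is made possible by a feature of the model: two of its three resonances remain exact at finite damping.

In Sec. 2 we describe the model and its large parameter $\mu=F/2\Omega$. In Sec. 3 we derive exact amplitude equations and show that, in linear coordinates, the Poincaré map is

$$(z,w)\mapsto(z^2+c,\,0)+O(e^{-\kappa\mu})$$

under one explicit inequality (Theorem 1). This inequality holds throughout the underdamped range when the mean damping satisfies $\gamma\le0.61$, and fails when $\gamma\ge0.62$. In Sec. 4 we find the rotation angle (Theorem 2) and show that the leaves persist (Theorem 3). In Sec. 5 we compute the cubic terms. They show that the inequality is sharp (Theorem 4) and that the remaining non-analyticity cannot in general be removed by a change of variables (Theorem 5).

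## 2. The basic model system

The system of [6] is

$$
\begin{aligned}
\ddot x+\omega_0^2x+F(\gamma+\sin\Omega t)\dot x&=\varepsilon y\sin\omega_0t+\lambda\sin(\omega_0t+\varphi),\\
\ddot y+4\omega_0^2y+F(\gamma-\sin\Omega t)\dot y&=\varepsilon x^2,
\end{aligned}\tag{2}
$$

where $0<\gamma<1$, $F>0$, $\varepsilon\ne0$, and $N=\omega_0/\Omega$ is an integer. Set

$$\tau=\omega_0t,\quad\theta=\Omega t,\quad\sigma=\frac F{2\omega_0},\quad\mu=\sigma N,\quad p_{1,2}=\gamma\pm\sin\theta .$$

We assume that the oscillators are always underdamped, that is, $\sigma(1+\gamma)<1$. This includes the values $F=7$, $\omega_0=2\pi$, $\gamma=1/2$ used in [6]. The slow-amplitude method would require $\sigma\ll1$.

Multiply $x$ and $y$ by $(N\varepsilon/\omega_0^2)^2$ and $(N\varepsilon/\omega_0^2)^3$, respectively. With a prime denoting $d/d\tau$, we get

$$
\begin{aligned}
x''+2\sigma p_1x'+x&=N^{-1}\big[y\sin\tau+\operatorname{Im}(\Lambda e^{i\tau})\big],\\
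y''+2\sigma p_2y'+4y&=N^{-1}x^2,
\end{aligned}
\qquad \Lambda=\frac{\varepsilon^2\lambda e^{i\varphi}}{\omega_0^3\Omega^3}.\tag{3}
$$

The Poincaré map $P$ is the evolution over the period $\theta\in J=[-\pi/2,3\pi/2]$.

For $j=1,2$ define

$$\alpha_{1,2}=\pm\cos\theta-\gamma\theta,\quad \sin\psi_j=\frac{\sigma p_j}j,\quad \nu_j=j\cos\psi_j,\quad r_j=-\sigma p_j+i\nu_j,\quad \xi_j=\int_0^\theta\nu_j .$$

A free oscillation has amplitude of order $e^{\mu\alpha_j}$ and instantaneous frequency $\nu_j$. We also need the constants

$$S_k=\sqrt{k^2-\gamma^2}+\gamma\arcsin(\gamma/k)>k,\qquad D=2\pi\gamma,\qquad \Gamma=2+S_3-S_1-D.\tag{4}$$

The maximum of $\alpha_1$ on $J$ is $S_1$, attained at $\theta_0=-\arcsin\gamma$. Both $S_3-S_1$ and $\Gamma$ decrease with $\gamma$, and

$$\Gamma(0.5)=0.772\ldots,\qquad\Gamma(0.61)=0.036\ldots,\qquad\Gamma(0.62)=-0.030\ldots$$

Three transfers occur in each period: from $x^2$ to $y$, from $y$ to $x$, and from the external force to $x$. Their normalized strengths are $e^{\mu h_j}$, where

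$$h_1=2\alpha_1-\alpha_2-S_3,\qquad h_2=\alpha_2-\alpha_1-2,\qquad h_3=-\alpha_1-S_1-\pi\gamma .$$

Each $h_j$ has maximum $0$ on $J$. The maxima are attained only at $\theta_1=-\arcsin(\gamma/3)$, at $\pi$, and at $\theta_3=\pi+\arcsin\gamma$, respectively. We write $H_j(\theta)$ for the maximum of $h_j$ on $[-\pi/2,\theta]$.

Throughout, $\gamma$ is fixed and $\mu\to\infty$; note that $N>\mu$. In Secs. 3 and 4 the estimates are uniform for positive $\sigma$ in a compact set $\Sigma\subset[0,1/(1+\gamma))$. The sign $\lesssim$ allows a constant times a fixed power of $\mu$. We write $\eta=e^{-\kappa\mu}$, where the constant $\kappa>0$ may be decreased finitely many times.

## 3. Exact amplitude equations and derivation of the Poincaré map

### 3.1. Free oscillations

For a solution of the $j$th homogeneous equation put $X'/X=r_j+\varrho$. The resulting Riccati equation is satisfied if

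$$\varrho(\theta)=-\int_{\theta_*}^\theta e^{-2iN(\xi_j(\theta)-\xi_j(s))}\big(\partial_sr_j+N\varrho^2\big)\,ds .$$

Take a bounded simply connected complex domain on whose closure $\nu_j$ is analytic and nonzero. Suppose that each of its points is reached from $\theta_*$ by a path along which $\operatorname{Im}\xi_j$ decreases at a rate bounded below. Then the linear integral operator has norm $O(1/N)$, and the contraction principle gives an analytic solution $\varrho=O(1/N)$.

On compact subsets, Cauchy's inequality and the Riccati equation improve this to $\varrho=-\partial_\theta r_j/(2iN\nu_j)+O(N^{-2})$. Integration gives an exact solution with

$$X_j=\nu_j^{-1/2}e^{-i\psi_j/2}e^{\mu\alpha_j+iN\xi_j}\big(1+O(1/N)\big),\qquad X_j'=\big(r_j+O(1/N)\big)X_j.\tag{5}$$

By Abel's formula it can be normalized so that $X_j'\bar X_j-X_j\bar X_j'=2ie^{2\mu\alpha_j}$. Off the real axis, a bar denotes the analytic continuation of the conjugate function.

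We use this construction in two domains.

- A thin triangle in the $\xi_j$-plane, containing $\xi_j(J)$ and with its apex above, gives (5) in a fixed neighborhood of $J$. From now on $X_j$ denotes this solution.
- The convex hull of the disc $|\theta-\pi|\le1/3$ and the point $\theta_*=\pi+i/2$ gives a *local* solution satisfying (5) for $|\theta-\pi|\le1/4$. Here $|\sigma p_j|<0.77$, so $|\arg\nu_j|<\pi/4$. The segments from $\theta_*$ deviate from the vertical by at most $\arcsin(2/3)<\pi/4$, so they are admissible paths.

Two solutions of the form (5) near the same real point satisfy

$$\tilde X=\big(1+O(1/N)\big)X+O(e^{-\kappa N})\bar X.\tag{6}$$

To see this, write the two coefficients as ratios of Wronskians. Evaluate the first on the real axis, and the second at a fixed small height above it, where it is $O(e^{-2N\operatorname{Im}\xi_j})$. In particular,

$$X_j(\theta+2\pi)=m_j\big(X_j(\theta)+O(e^{-\kappa N})\bar X_j(\theta)\big),\qquad m_j=e^{-D\mu+iN\xi_j(2\pi)}\big(1+O(1/N)\big).\tag{7}$$

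Now set $x=aX_1+\bar a\bar X_1$ and $x'=aX_1'+\bar a\bar X_1'$, and define $b$ from $y$ and $X_2$ in the same way. Variation of constants turns (3) into the equivalent system

$$\frac{da}{d\theta}=\frac{e^{-2\mu\alpha_1}\bar X_1}{2i}\big[y\sin\tau+\operatorname{Im}(\Lambda e^{i\tau})\big],\qquad \frac{db}{d\theta}=\frac{e^{-2\mu\alpha_2}\bar X_2}{2i}\,x^2.\tag{8}$$

### 3.2. The transfer integrals

The resonant coefficients in (8) have the integrals

$$I_1=\frac1{2i}\int_Je^{-2\mu\alpha_2}\bar X_2X_1^2\,d\theta,\quad I_2=\frac14\int_Je^{-2\mu\alpha_1}\bar X_1X_2e^{-i\tau}d\theta,\quad I_3=-\frac14\int_Je^{-2\mu\alpha_1}\bar X_1e^{i\tau}d\theta .$$

At $\theta_1$ we have $\psi_1=\psi_2=\psi:=\arcsin(2\sigma\gamma/3)$, so $\nu_2=2\nu_1$ exactly. At $\theta_3$ we have $\nu_1=1$. Thus the maxima of $h_1$ and $h_3$ are saddle points of the full exponents for every $\sigma$. The second derivatives of these exponents are $-\mu\sqrt{9-\gamma^2}\,(1+i\tan\psi)$ and $-\mu\sqrt{1-\gamma^2}$. With relative errors $O(1/\mu)$, the Laplace method gives

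$$
\begin{aligned}
I_1&\simeq\frac{e^{-i\psi}}{2i\cos\psi}\Big(\frac{\pi}{\mu\sqrt{9-\gamma^2}}\Big)^{1/2}e^{\mu S_3+iN(2\xi_1-\xi_2)(\theta_1)},\\
I_3&\simeq-\frac14\Big(\frac{2\pi}{\mu\sqrt{1-\gamma^2}}\Big)^{1/2}e^{\mu(S_1+\pi\gamma)+iN(\theta_3-\xi_1(\theta_3))}.
\end{aligned}\tag{9}
$$

These formulas are uniform as $\sigma\to0$, because $(\nu_j-j)/\sigma$ is analytic in $\sigma$.

The coefficients of $|a|^2$, $\bar a^2$ and $\bar\Lambda$ have the nonzero frequencies $-\nu_2$, $-\nu_2-2\nu_1$ and $-\nu_1-1$. Push the contour slightly downward near $\theta_1$ or $\theta_3$. Their integrals are then seen to be $O(\eta|I_1|)$, $O(\eta|I_1|)$ and $O(\eta|I_3|)$.

The integral $I_2$ has a complex saddle. Up to an imaginary constant, its exponent is $\mu\Phi$, where

$$\Phi(\theta)=-2\cos\theta+\frac i\sigma\int_\pi^\theta\Delta,\qquad\Delta=\nu_2-\nu_1-1,\qquad \Phi_{\theta\theta}=\cos\theta\,(2+i\tan\psi_1+i\tan\psi_2).$$

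For $|\sin\theta|\le0.26$ we have $|\sigma p_j|\le0.63$, and hence $|\tan\psi_1|+|\tan\psi_2|<1.15$. Since $\sigma\gamma<1/2$, also $0\le\Delta(\pi)\le0.286\,\sigma^2\gamma^2$. The saddle equation $\sin\theta=-i\Delta/2\sigma$ is therefore a fixed-point equation in $\sin\theta$ with contraction constant $0.575$. Its solution $\theta_2$ satisfies

$$|\theta_2-\pi|\le0.34\,\sigma\gamma^2<0.17 .$$

In the disc $|\theta-\pi|\le1/4$ we have $|\Phi_{\theta\theta}+2|<1.3$. So $\operatorname{Re}\Phi$ is concave on horizontal lines and convex on vertical lines, with second derivatives at least $0.7$ in modulus. It follows that

$$2\ge\operatorname{Re}\Phi(\operatorname{Re}\theta_2)\ge\operatorname{Re}\Phi(\theta_2)\ge\operatorname{Re}\Phi(\pi+i\operatorname{Im}\theta_2)\ge2-|\Phi_\theta(\pi)|^2/1.4 .$$

The loss caused by detuning therefore obeys

$$d:=2-\operatorname{Re}\Phi(\theta_2),\qquad 0\le d\le0.06\,\sigma^2\gamma^4<0.015.\tag{10}$$

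We set $d=0$ at $\sigma=0$.

Outside the segment $|\theta-\pi|\le0.18$, the integrand of $I_2$ is $O(e^{1.97\mu})$. On this segment use the local solutions, and replace the segment by the other three sides of a rectangle whose horizontal side passes through $\theta_2$. By concavity and convexity, $\theta_2$ is the only maximum of $\operatorname{Re}\Phi$ on the new contour.

The other coefficients of $b$ and $\bar b$ in (8) have frequencies whose real parts exceed $1.6$ in modulus throughout the disc. A rectangle of height $0.1$ on the appropriate side bounds their integrals by $O(e^{1.97\mu})$. Returning to $X_j$ by (6), we find that these nonresonant integrals are $O(\eta|I_2|)$, and that

$$I_2\simeq\frac{G_2}4\sqrt{\frac\pi{2\mu}}\;e^{\mu\Phi(\theta_2)+iN\int_0^\pi\Delta},\qquad G_2=\left.\frac{e^{i(\psi_1-\psi_2)/2}}{\sqrt{-\cos\theta\,\big[\cos\psi_1\cos\psi_2+\frac i2\sin(\psi_1+\psi_2)\big]}}\right|_{\theta_2}.\tag{11}$$

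The relative error is again $O(1/\mu)$, and the root is the branch equal to $1$ at $\sigma=0$.

Introduce the variables and parameter

$$u=m_1I_1I_2\,a,\qquad v=m_1^2I_1I_2^2\,b,\qquad c=m_1^2I_1I_2I_3\,\Lambda.\tag{12}$$

Equations (8) become

$$u_\theta=L_2v+L_3c,\qquad v_\theta=Q(u,u).\tag{13}$$

Here $L_2(\theta)$ and $L_3(\theta)$ are real-linear, and $Q(\theta)$ is symmetric and real-bilinear. We have shown that

$$\|Q\|\lesssim e^{\mu h_1},\qquad\|L_2\|\lesssim e^{\mu(D+d+h_2)},\qquad\|L_3\|\lesssim e^{\mu(D+h_3)},\tag{14}$$

$$\int_JQ(z,z)=z^2+O(\eta|z|^2),\qquad m_1\int_JL_{2,3}=\mathrm{Id}+O(\eta).\tag{15}$$

### 3.3. The nonlinear evolution over one period

Assume now that $d<\Gamma$ on $\Sigma$, and put $E=e^{-(\Gamma-d)\mu}$. Then $\gamma<0.62$, so

$$\pi\gamma/2<0.974,\qquad d<0.004 .$$

As coordinates on the Poincaré section we take

$$z=u(-\pi/2),\qquad w=e^{-\mu V}v(-\pi/2),\qquad V=\max\{-0.99D,\;h_1(-\pi/2)+0.01\}<0.\tag{16}$$

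Thus $z$ is an invertible real-linear function of $(x,\dot x)$, and $w$ is one of $(y,\dot y)$. The definitions give

$$h_1+h_2+D=\alpha_1-S_1-\Gamma,\qquad D-2+V\le\max\{-1.96,\,-\Gamma-0.01\}.\tag{17}$$

Let $|z|,|w|,|c|\le R$. Write $u=z+u_f+u_b$, where $u_f=\int L_3c$ and $u_b=\int L_2v$ are integrals from $-\pi/2$. On each of three intervals we assume a bound and derive a strictly better one. By continuity, the bound then holds on the whole interval.

*The interval $[-\pi/2,0]$.* As long as $|u|\le R+1$, we have $|v|\lesssim e^{\mu V}+e^{\mu H_1}$. Here $h_2$ decreases from $-2$, while $H_1=h_1$ up to $\theta_1$ and $H_1=0$ afterwards. Hence (17) gives

$$|u_b|\lesssim E+e^{\mu(D+d-2+V)} .$$

Since $\alpha_1\ge\pi\gamma/2$ on this interval, also $|u_f|\lesssim e^{\mu(\pi\gamma/2-S_1)}$. Both bounds are exponentially small. Therefore $u=z+O(\eta)$, and $v(0)=z^2+O(\eta)$ by (15).

*The interval $[0,\pi]$.* Here $h_2$ and $h_3$ increase. As long as $|v-v(0)|\le1$, we have

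$$|u|\lesssim1+U,\qquad U=e^{\mu(D+d+h_2)}+e^{\mu(D+h_3)} .$$

On this interval $-S_1\le\alpha_2\le S_1-\pi\gamma$. The functions $h_1+2h_2$ and $h_1+2h_3$ differ from $\alpha_2$ and $-\alpha_2$ by constants, and we obtain

$$h_1+2h_2+2D\le-\Gamma+\pi\gamma-2,\qquad h_1+2h_3+2D\le-\Gamma+2-2S_1 .$$

Since $\pi\gamma-2+2d<0$ and $S_1>1$,

$$e^{\mu h_1}U^2\lesssim\eta\,e^{-\Gamma\mu}.\tag{18}$$

Thus $|v_\theta|\lesssim e^{\mu h_1}+\eta e^{-\Gamma\mu}$, and $v=z^2+O(\eta)$ throughout. On $[\pi/2,\pi]$ we have $h_1<-3$, so the variation of $v$ there is $\lesssim e^{-3\mu}+\eta e^{-\Gamma\mu}$.

*The interval $[\pi,3\pi/2]$.* As long as $e^{\mu h_2}|v-v(\pi)|\le1$, we have $|u|\lesssim e^{\mu(D+d)}$. Since $h_1$ is convex here,

$$|v-v(\pi)|\lesssim e^{2\mu(D+d)}\big(e^{\mu h_1(\pi)}+e^{\mu h_1(\theta)}\big).\tag{19}$$

Convexity of $\alpha_1$ gives $\alpha_1+D\le\pi\gamma/2$. Using (17) and $h_2\le h_2(\pi)=0$, we conclude that

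$$e^{\mu h_2}|v-v(\pi)|\lesssim e^{\mu(\pi\gamma/2-S_1+2d-\Gamma)}\lesssim\eta\,e^{-\Gamma\mu}.$$

The solution therefore exists on all of $J$. In the first equation of (13), replace $v$ by the constant $v(\pi/2)$. For $\theta\ge\pi/2$ the error has just been estimated, and for $\theta\le\pi/2$ we have $h_2\le-2$. Hence

$$m_1u(3\pi/2)=m_1z+\Big(m_1\!\int_JL_2\Big)v(\pi/2)+\Big(m_1\!\int_JL_3\Big)c+e_0,\qquad |e_0|\lesssim e^{(d-2)\mu}+\eta E.\tag{20}$$

By (7) and (15), the new value of $z$ is $z^2+c+O(\eta)$. By (7), (19) and $h_1(3\pi/2)=h_1(-\pi/2)-D$, the new value of $|w|$ is

$$\lesssim e^{-\mu V}\big(e^{-D\mu}+e^{\mu(h_1(-\pi/2)+2d)}\big)=O(\eta).$$

All these estimates remain valid when the real and imaginary parts of $z,w,c,u,v$ are themselves allowed to be complex. Cauchy's inequalities then extend them to derivatives. For the solution at rest at $t=0$, the same argument applies from the second interval on, with $u(0)=v(0)=0$. We have proved the main result.

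**Theorem 1.** *Let $d<\Gamma$ on $\Sigma$, and fix $R$ and $k$. There is $\kappa>0$ such that, for all sufficiently large $\mu$ and all $\varepsilon\ne0$, the Poincaré map of (2) is defined for $|z|,|w|,|c|\le R$ and satisfies there*

$$\big\|P(z,w;c)-(z^2+c,\,0)\big\|_{C^k}=O(e^{-\kappa\mu}).$$

*The solution at rest at $t=0$ first meets the section at $(c,0)+O(e^{-\kappa\mu})$. For $\gamma\le0.61$, the hypothesis $d<\Gamma$ holds for all underdamped parameters.*

## 4. Rotation and fine structure of the Mandelbrot cactus

Multiplying (7), (9) and (11) as prescribed by (12), we express $c$ through the physical parameters. Put

$$K_0=\frac{i\sqrt2\,\varepsilon^2(\pi/F\Omega)^{3/2}}{16\,\omega_0^3\sqrt[4]{(9-\gamma^2)(1-\gamma^2)}}\;e^{\mu(S_1+S_3+2-3\pi\gamma)},\qquad G=\frac{e^{-i\psi}G_2}{\cos\psi},$$

$$\Xi=\int_{\theta_1}^\pi(2-\nu_2)\,d\theta+\int_\pi^{\theta_1+2\pi}(1-\nu_1)\,d\theta+\int_{\theta_3}^{\theta_1+2\pi}(1-\nu_1)\,d\theta .$$

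The relation $c=K_0\lambda e^{i\varphi}$ is precisely the slow-amplitude formula of [6]. The multiplication gives the following correction to it.

**Theorem 2.** *The parameter in Theorem 1 is*

$$c=K_0\lambda e^{i\varphi}\,|G|\,e^{-d\mu-i\Theta}\big(1+O(1/\mu)\big),\qquad\Theta=N\Xi-\mu\operatorname{Im}\Phi(\theta_2)-\arg G.\tag{21}$$

*Thus, in the plane of $\lambda e^{i\varphi}$, the slow-amplitude picture is rotated counterclockwise by $\Theta$ and magnified by $e^{d\mu}/|G|$.*

The three terms of $\Xi$ are phase lags, accumulated between transfers because damping lowers the frequencies. Since $j-\nu_j\ge\sigma^2p_j^2/2j$, we have $\Xi\ge\sigma^2W$, where

$$W=\frac14\int_{\theta_1}^\pi p_2^2+\frac12\int_\pi^{\theta_1+2\pi}p_1^2+\frac12\int_{\theta_3}^{\theta_1+2\pi}p_1^2\;\ge\;\frac12\int_0^\pi(\gamma-\sin\theta)^2d\theta>0.14 .$$

Moreover, $|\Phi(\theta_2)-2|\le1.65|\theta_2-\pi|^2\le0.2\sigma^2\gamma^4\le0.1\sigma$, and $\arg G=O(\sigma)$. So for large $\mu$ the angle $\Theta$ is positive and of exact order $N\sigma^2=F^2/(4\omega_0\Omega)$. Expansion in $\sigma$ gives

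$$\Theta=N\sigma^2W+\tfrac{19}{24}\sigma\gamma+O(N\sigma^3).\tag{22}$$

At fixed $FN$, as in Fig. 3 of [6], the rotation decreases like $1/N$. At fixed $F$ it grows linearly in $N$, so the condition $N\gg1$ alone does not justify the averaged equations.

For $\gamma=1/2$, elementary integration gives $W=0.409\ldots$ At $F=7$, $\omega_0=2\pi$ and $N=10$, the two terms of (22) add up to about $1.49$, or $85^\circ$. We have no numerical error bound at this $N$, but the value agrees with the turn through roughly a right angle reported in [6].

We next consider the leaves. Let $\mathcal M_\mu$ be the set of $c$ with $|c|\le3$ for which the solution at rest at $t=0$ has $|z|\le3$ at every crossing of the section. Put $\delta=e^{-\kappa_1\mu}$, where $\kappa_1$ is a small constant. Suppose that $f(z)=z^2+c$ has a cycle of period $n\le\kappa_1\mu$ whose multiplier $\rho$ satisfies $|\rho|\le1-\delta$.

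By the chain rule, there is an absolute constant $\ell$ with the following property. For $|w|\le1$ and $z$ within $\delta^\ell$ of the filled Julia set, the second derivative of $f^n$ is at most $\delta^{-\ell}$, and $P^j$ differs from $(f^j,0)$ by at most $\eta\delta^{-\ell}$ in $C^1$ for $1\le j\le n$. We take $\kappa_1<\kappa/(3\ell+6)$.

Let $z_*$ be the point of the cycle whose basin component contains $0$, and let $r=\delta^{\ell+1}/2$. On the disc $|z-z_*|\le r$, the derivative of $f^n$ has modulus at most $1-\delta/2$. Hence $P^n$ contracts the set

$$\mathcal B=\{|z-z_*|\le r,\ |w|\le1\}$$

into itself, and its fixed point is within $O(\eta\delta^{-\ell-1})$ of $(z_*,0)$. The other points of the cycle of $f$ lie outside the disc, so this fixed point has least period $n$ under $P$.

It remains to show that the orbit from rest enters $\mathcal B$. A Riemann map $\chi$ from the unit disc onto the basin component, with $\chi(0)=z_*$, conjugates $f^n$ to $\zeta\mapsto\zeta(\zeta+\rho)/(1+\bar\rho\zeta)$ [2]. The critical point of this Blaschke product lies in $|\zeta|\le1-\delta$. On that disc the product multiplies $|\zeta|$ by at most $1-\delta^2/2$.

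The derivative of $\chi$ at $0$ has modulus at least $r$. By Koebe's distortion and one-quarter theorems, an error $\eta\delta^{-\ell}$ in $z$ is therefore an error $O(\eta\delta^{-2\ell-2})$ in $\zeta$. So the orbit, observed every $n$ steps, stays in $|\zeta|\le1-\delta$ and eventually has $|\zeta|=O(\eta\delta^{-2\ell-4})$. Schwarz's lemma gives $|\chi(\zeta)-z_*|\le4|\zeta|$, so the orbit enters $\mathcal B$.

Finally, outside any neighborhood of $\mathcal M$, the orbit of $0$ under (1) leaves $|z|\le4$ in a bounded number of steps. Such parameters do not belong to $\mathcal M_\mu$ for large $\mu$. This proves the next statement.

**Theorem 3.** *Under the hypothesis of Theorem 1 there is $\kappa_1>0$ such that the following holds for large $\mu$. If (1) has a cycle of period $n\le\kappa_1\mu$ with multiplier at most $1-e^{-\kappa_1\mu}$ in modulus, then $c\in\mathcal M_\mu$, and the solution from rest converges to an attracting cycle of $P$ of least period $n$. Every Hausdorff limit of $\mathcal M_\mu$ is contained in $\mathcal M$, and contains all the leaves and the whole boundary of $\mathcal M$.*

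The same reasoning applies in phase space. For fixed $c$ in a leaf, compact subsets of the basin remain attracted, and compact sets outside the filled Julia set escape. So the initial points in the plane $y=\dot y=0$ whose orbits stay in $|z|\le3$ converge to the filled Julia set.

## 5. Violation of complex analyticity

In this section $\sigma$ is fixed. In [6], non-analyticity was measured by a conjugate derivative at the origin, whose logarithm fell with slope $-1.86$ in $N$. By (7), the whole derivative of the first oscillator's state with respect to its own initial data is $O(e^{-D\mu})$ there. For the parameters of [6] this is $O(e^{-1.75N})$, so the slope mainly reflects damping. We examine the nonlinear terms instead.

### 5.1. The cubic terms

Let $c=w=0$, and drop the assumption $d<\Gamma$. Expand $u=z+u_2+u_3+\dots$ and $v=v_2+v_3+\dots$ by degree in $z,\bar z$. With integrals taken from $-\pi/2$,

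$$v_2=\int Q(z,z),\qquad u_2=\int L_2v_2,\qquad v_3=2\int Q(z,u_2),\qquad u_3=\int L_2v_3 .$$

We have $|v_2|\lesssim e^{\mu H_1}$, and the variation of $v_2$ after $\pi/2$ is $\lesssim e^{-3\mu}$. So the quadratic part of the new value of $z$ is $z^2+O(\eta)$.

Fix $\theta'\in(\theta_0,\theta_1)$ and put $u_*=u_2(\theta')$. By (14) and (17), $|u_2|\lesssim E$ on $[-\pi/2,0]$. Since $\alpha_1<S_1$ away from $\theta_0$, also

$$|u_2-u_*|\lesssim\eta E\ \text{ on }[\theta',0],\qquad|u_2-u_*|\lesssim\eta E+e^{\mu(D+d+H_2)}\ \text{ on }[0,3\pi/2].$$

By (17), $e^{\mu(h_1+h_2+D+d)}=Ee^{\mu(\alpha_1-S_1)}$. Together with (15), this gives

$$v_3(\pi/2)=2zu_*+O(\eta E).\tag{23}$$

We also have $e^{\mu h_2}|v_3-v_3(\pi/2)|\lesssim Ee^{-\mu}$ on $J$. For $\theta\le\pi/2$ this follows from $h_2\le-2$. For $\theta\ge\pi/2$ it follows from the same identity and $\alpha_1\le0$, using convexity of $h_1$ on $[\pi,3\pi/2]$ as in (19). Since $d<1$, the cubic part of the new value of $z$ is again $2zu_*+O(\eta E)$.

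To compute $u_*$, put $C=m_1I_1I_2$ and $a=z/C$. On $[-\pi/2,\theta']$ the derivative of $h_1$ is positive and bounded below. One integration by parts in (8) gives the quadratic part of $y$:

$$y_2=\frac1N\left[\frac{a^2X_1^2}{\Pi(2r_1)}+\frac{2|aX_1|^2}{\Pi(r_1+\bar r_1)}+\frac{\bar a^2\bar X_1^2}{\Pi(2\bar r_1)}\right]+|a|^2\,O\big(N^{-2}e^{2\mu\alpha_1}+e^{\mu(\pi\gamma/2+\alpha_2)}\big),$$

where $\Pi(s)=s^2+2\sigma p_2s+4$.

Insert this into the first equation of (8). The last error term contributes $O(|a|^2e^{\mu\pi\gamma/2})$, which is negligible because $\pi\gamma/2=\alpha_1(-\pi/2)<S_1$. The other terms are concentrated at $\theta_0$, where $r_1=i$, $\Pi(2i)=8i\sigma\gamma$ and $\Pi(0)=4$. Only $a^2X_1e^{-i\tau}$ and $|a|^2\bar X_1e^{i\tau}$ are resonant there. The Laplace method gives

$$\frac{u_*}C=\frac{a^2I_0}{32i\sigma\gamma N}-\frac{|a|^2\bar I_0}{8N}+O\Big(\frac{|a|^2|I_0|}{N^2}\Big),\qquad I_0=\int_{-\pi/2}^{\theta'}X_1e^{-i\tau}d\theta .$$

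Here $|I_0|\asymp\mu^{-1/2}e^{\mu S_1}$ and $|C|\asymp\mu^{-1}e^{\mu(S_1+\Gamma-d)}$, where $\asymp$ means equality up to bounded factors. Set $A=I_0/(16i\sigma\gamma NC)$ and $B=-\bar I_0/(4N\bar C)$. We obtain the following result.

**Theorem 4.** *For every $\gamma\in(0,1)$ and every fixed underdamped $\sigma$, the cubic part of the $z$-component of $P$ at $c=w=0$ is*

$$Az^3+Bz^2\bar z+O(\mu^{-1}|A||z|^3),\qquad|A|\asymp\mu^{-1/2}e^{-(\Gamma-d)\mu},\qquad|B|=4\sigma\gamma|A|.$$

*If $d>\Gamma$, and in particular if $\gamma\ge0.62$, these coefficients diverge while the coefficient of $z^2$ tends to $1$. The conclusion of Theorem 1 then fails for $k\ge3$, and no rescaling of $z$ restores it.*

The last assertion holds because the ratio of the cubic coefficient to the square of the quadratic one is invariant under rescaling. When $d<\Gamma$, the theorem shows that the $C^3$ error in Theorem 1 decays no faster than exponentially.

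The term $Bz^2\bar z$ comes from rectification. The constant component of $x^2$ displaces $y$, and the reference signal $\sin\omega_0t$ converts this displacement into a resonant force on $x$.

### 5.2. The junction of the leaves of periods 1 and 2

Let $\gamma\ge1/3$ with $\Gamma>0$, and let $\sigma$ be fixed and sufficiently small. Then $d<\Gamma\le4-D<1.91$. By (16) and (17), $V<-2$ and $D-2+V\le-\Gamma-0.01$. We refine (20) to accuracy $O(\eta E)$.

In a strip $|s|\le s_0$, and with constants $s_0$, $C_0$ independent of $\sigma\le1/4$, formula (5) gives

$$|X_j(\theta+is)|\lesssim e^{\mu\alpha_j(\theta)+C_0\mu|s|-jNs}.$$

Since $N=\mu/\sigma$, moving the contour to an edge of the strip bounds a nonresonant integral by the size of its integrand at the real endpoints, plus $O(e^{-3\mu})$. Thus $\|m_1\int_JL_2-\mathrm{Id}\|\lesssim e^{(d-2)\mu}$, and the conjugate term in (7) has relative size $O(e^{-2\mu})$. Both are $O(\eta E)$. It remains to expand

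$$v(\pi/2)=e^{\mu V}w+\int_{-\pi/2}^{\pi/2}\big[Q(z+u_f,z+u_f)+2Q(z,u_b)+Q(2u_f+u_b,u_b)\big]\,d\theta .$$

The first term under the integral is a quadratic polynomial in $z,\bar z$. Its part involving $\bar z$ consists of $\bar z(z+u_f)$ with a kernel of frequency near $-2$, and $\bar z^2+2\bar z\bar u_f$ with a kernel of frequency near $-4$. At $\theta-is$ with $s\ge0$, integration along the real axis and then vertically gives

$$|u_f|\lesssim e^{\mu(D+H_3)+O(\mu s)},\qquad|\bar u_f|\lesssim e^{\mu(D+H_3)+O(\mu s)+2Ns}.$$

So the contour can be moved downward for all these terms. The exponents at the endpoints are at most $h_1(-\pi/2)$, $h_1(\pi/2)$ or $\pi\gamma-S_1-S_3$, each of which is below $-2$. The terms involving $\bar z$ are therefore $O(\eta E)$.

For the other two terms, let $Y=E$ on $[-\pi/2,0]$ and $Y=E+e^{\mu(D+d+h_2)}$ on $[0,\pi/2]$. By (17), $e^{\mu h_1}Y\lesssim E$. Section 3.3 gives $|v-v_2|\lesssim e^{\mu V}+\eta e^{\mu H_1}$, and hence

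$$|u_b|\lesssim Y,\qquad|u_b-u_2|\lesssim\eta Y .$$

The second term thus contributes $v_3(\pi/2)+O(\eta E)$. The third contributes $O(\eta E)$. On $[-\pi/2,0]$ this is because $u_f$ and $u_b$ are $O(\eta)$. On $[0,\pi/2]$ it follows from $|u_f|+|u_b|\lesssim\eta+U$, $Y\le E+U$ and (18).

The new value of $z$ is consequently

$$q_c(z)+Az^3+Bz^2\bar z+O(|B|/\mu),$$

where $q_c$ is a polynomial in $z$ alone, with coefficients depending on $c$ and $\bar c$. As before, the estimate may be differentiated. The derivative with respect to $\bar z$ is $Bz^2+O(|B|/\mu)$, and the derivatives with respect to $w,\bar w$ are $O(|B|/\mu)$.

For $c$ near $-3/4$, Theorem 1 gives a fixed point of $P$ near $(-1/2,0)$. Two of its multipliers tend to zero. The other two belong to an invariant plane of the derivative, which tends to the plane $w=0$ and depends continuously on $c$. On this plane the derivative acts in the coordinate $z$ as $\zeta\mapsto\beta_1\zeta+\beta_2\bar\zeta$, where

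$$\beta_1=1-\sqrt{1-4c}+o(1),\qquad\beta_2=Bz^2\big(1+o(1)\big).$$

The function $\beta_1+1$ has winding number one on each small circle around $-3/4$ when $N$ is large. Hence $\beta_1=-1$ for some $c=-3/4+o(1)$. At this parameter the two multipliers are $-1\pm|\beta_2|$. Since hyperbolicity is an open condition, we reach the final result.

**Theorem 5.** *Let $\gamma\ge1/3$ and $\Gamma>0$, and fix a sufficiently small $\sigma>0$. For every large $N$ there is $c=-3/4+o(1)$ at which $P$ has a fixed point with the real multipliers $-1\pm(\frac14+o(1))|B|$ and two multipliers near zero. On an open set of parameters, this point is a saddle with a one-dimensional unstable manifold.*

The real derivative of a holomorphic map at a fixed point has an even number of eigenvalues outside the unit circle. So for these parameters $P$ is not holomorphic in any complex structure. The contact point of the leaves of periods 1 and 2 gives way to an open region of saddles. This is an instance, in system (2) itself, of the "points to regions" phenomenon of [8].

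## 6. Conclusion

Two alternately excited underdamped oscillators realize the complex quadratic map with an error exponentially small in $F/\Omega$ when $d<\Gamma$. The convergence fails when $d>\Gamma$, and the threshold lies between $\gamma=0.61$ and $\gamma=0.62$. The two effects observed in [6] have different origins and sizes. The rotation is a linear phase lag of order $F^2/(\omega_0\Omega)$, and shifting the phase of the external force compensates it. The non-analyticity is exponentially small, but in the range of Theorem 5 no change of variables removes it.

The results are asymptotic, and we have not determined how large $\mu$ must be. Escape here means leaving a fixed disc in the variable $z$; the later fate of such orbits is not described. The overdamped range and the borderline case $d=\Gamma$ are not covered.
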